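\documentclass[10pt,centertags,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\C{\mathcal C}
\def\L{\mathcal L}
\def\P{\mathbf P}
\def\Q{\mathbf Q}
\def\R{\mathbb R}
\def\bF{\mathbb F}
\def\bG{\mathbb G}
\def\bH{\mathbb H}
\def\bE{\mathbb E}
\def\I{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\Er}{E_{\mathrm{reg}}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Filtering and hedging under hidden volatility]{Filtering and local risk-minimization when the volatility depends on hidden factors}
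\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we solve the filtering problem for an elliptic jump-diffusion with analytic diffusion matrix which is observed, without noise, through an arbitrary analytic function. This is the problem of an agent who sees only a price whose volatility depends on hidden factors. With no rank condition on the observation, we prove the Fujisaki--Kallianpur--Kunita representation theorem, identify the dimension of the innovation process, and characterize the filter by a Kushner--Stratonovich equation. Among Denjoy--Carleman classes the representation theorem holds exactly in the quasi-analytic ones, and it fails for a hypoelliptic polynomial model. Finally, we derive the locally risk-minimizing strategies based on prices alone.
\end{abstract}

\maketitle

{\bf Keywords}: Singular filtering; martingale representation; stochastic volatility; local risk-minimization.

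{\bf AMS MSC 2020}: Primary: 60G35; 60G44; Secondary: 60J60; 91G20; 53C12.

\section{Introduction}

In this paper we study filtering and quadratic hedging for an agent who observes only the price of an asset whose volatility depends on hidden factors. Our starting point is the work of Ceci, Colaneri and Cretarola~\cite{ccc}, who compute locally risk-minimizing strategies based on prices in three Markovian models. In those models the hidden factor acts on the drift and on the jumps of the price, but never on its diffusion coefficient. Stochastic volatility is thus left out.

The restriction is inherited from filtering theory. The innovations method rests on the theorem of Fujisaki, Kallianpur and Kunita~\cite{fkk}, by which every martingale of the observation filtration is a stochastic integral of the innovation process. There, and in general later treatments such as~\cite{cc,gg,cp}, the diffusion coefficient of the observation does not depend on the signal. When it does, the quadratic variation of the observation reveals a function of the hidden state. The quadratic variation of that function reveals another one, and so on. A scalar price may then carry several Brownian motions, and different hidden states may give mutually singular laws.

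More precisely, let $Z$ collect the prices and the factors, and let $\bH$ be the filtration of $Y=h(Z)$. Finding the conditional law of $Z_t$ given $\H_t$ is known as the {\em singular}, or {\em noise-free}, filtering problem. Joannides and LeGland~\cite{jl} treat the case where the quadratic variation of $Y$ brings no new information. The geometric theory of Elworthy, Le Jan and Li~\cite{ell} likewise requires that the symbol of $Z$ projects under $h$. The closest work is that of Crisan, Kouritzin and Xiong~\cite{ckx}. They adjoin the derivative of the quadratic variation to the observation, show that the filter lives on its level sets, and obtain the filter dynamics under regularity assumptions on these sets. Filtrations of particular functionals of Brownian motion are studied in~\cite{lane,yor,ay}. The filtered martingale problem of Kurtz and Ocone~\cite{ko} describes the filter up to a martingale, but does not identify that martingale.

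The obstacle to a general theory is that the revealed functions have critical points, which the state may cross infinitely often. There the level sets merge or collapse, and information could be released in a way that no innovation process accounts for. For smooth $h$ this does happen. Our contribution is to prove that it never happens when the diffusion matrix is positive definite and analytic and $h$ is analytic. We obtain the following results.
\begin{itemize}
\item Every square-integrable $\bH$-martingale is a stochastic integral of an $r$-dimensional innovation process and of the compensated measure of the visible jumps, see Theorem~\ref{th:main}. The number $r$ is found by finitely many differentiations. The drift and the jumps need not be Markovian.
\item Exactly $r$ dimensions of the state are revealed, in the sense that the filter has a density in the remaining ones, see Proposition~\ref{prop:density}.
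\item In the Markovian case the filter solves an explicit Kushner--Stratonovich equation at all times, with no term coming from the critical set. Under uniqueness for the forward equation it is the only admissible solution, see Theorems~\ref{th:ks} and~\ref{th:unique}.
\item The hypotheses are sharp in two respects. Analyticity can be replaced by a Denjoy--Carleman class if and only if that class is quasi-analytic, and ellipticity cannot be replaced by H\"ormander's condition, see Propositions~\ref{prop:flat} and~\ref{prop:degenerate}.
\end{itemize}
As far as we know, no result of this kind was available without assumptions on the level sets. We then describe the locally risk-minimizing strategy and relate it to the one under full information, see Theorem~\ref{th:hedge}. Throughout, the diffusion matrix and $h$ do not depend on time, and the jumps have finite activity.

The key point is geometric. The revealed functions define a Riemannian foliation, which extends across the critical set except for a polar subset. Locally they determine the leaf up to a finite group of isometries. Hence, after an absolutely continuous change of measure, the agent is watching a Brownian motion modulo a finite group. We borrow the analytic continuation of local isometries from~\cite[Chapter VI]{kn}, and the use of their pseudogroups from the theory of Riemannian foliations~\cite{molino}. A link between such foliations and algebras closed under the carr\'e du champ appears, for polynomials on spheres, in~\cite{mr}. Jumps are handled by a standard device of progressive enlargement~\cite{jeulin}.

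The paper is organized as follows. Section~\ref{sec:setting} introduces the model. In Section~\ref{sec:structure} we prove the representation theorem, and in Section~\ref{sec:filter} we deduce the filtering equation. Section~\ref{sec:hedging} deals with hedging. Examples and the two counterexamples are in Section~\ref{sec:models}. The geometric lemmas and two further statements are proved in the Appendix.

\section{Problem formulation under partial information}\label{sec:setting}

Let $(\Omega,\F,\P)$ carry a complete and right-continuous filtration $\bF=\{\F_t,\ t\ge0\}$ and an $n$-dimensional $\bF$-Brownian motion $W$. Let $E\subseteq\R^n$ be open and connected. The state is an adapted c\`adl\`ag process $Z$, with $Z_t,Z_{t^-}\in E$, such that
\begin{equation}\label{eq:Z}
Z_t=Z_0+\int_0^t b_u\,\ud u+\int_0^t a^{1/2}(Z_u)\,\ud W_u+\sum_{0<u\le t}\Delta Z_u .
\end{equation}
The agent observes $Y=h(Z)$, where $h:E\to\R^d$. We denote by $\bH=\{\H_t,\ t\geq0\}$ the smallest complete and right-continuous filtration to which $Y$ is adapted. Identities between $\sigma$-fields are understood up to null sets.

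Fix a nondecreasing log-convex sequence $(\mathsf M_k)$ with $\mathsf M_0=1$ and $\sup_{k\ge1}(\mathsf M_{k+1}/\mathsf M_k)^{1/k}<\infty$. The {\em Denjoy--Carleman class} $\C$ consists of the smooth functions which satisfy, on each compact set, $|\partial^\beta f|\le C^{|\beta|+1}|\beta|!\,\mathsf M_{|\beta|}$ for some $C$ and all $\beta$. It is stable under products, composition, differentiation, exact division by a coordinate, inverse functions and flows of vector fields, see~\cite{bm,komatsu}. The class is {\em quasi-analytic} if a function of the class on a connected open set is determined by its Taylor series at one point. The choice $\mathsf M_k=1$ gives the analytic functions, and the reader may keep this case in mind.

If a smooth function $f$ has a nonzero Taylor series at every point, then
\begin{equation}\label{eq:zero}
\{f=0\}\subseteq\bigcup_\beta\{\partial^\beta f=0,\ \ud\partial^\beta f\ne0\},
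\end{equation}
which is a countable union of hypersurfaces.

\begin{definition}
Set $\Gamma(f,g)=\nabla f^\top a\nabla g$. The {\em observables} $\varphi_1,\varphi_2,\dots$ are the components of $h$, listed first, and all functions obtained from them by repeated application of $\Gamma$. We write $\Phi=(\varphi_j)_j:E\to\R^{\mathbb N}$ and
\[
r=\max_{z\in E}\operatorname{rank}\ud\Phi(z),\qquad \Er=\{z\in E:\operatorname{rank}\ud\Phi(z)=r\}.
\]
\end{definition}

The following hypotheses are in force, except in the two counterexamples of Section~\ref{sec:models}.

\begin{assumption}\label{ass}
\begin{itemize}
\item[(i)] $a$ and $h$ belong to a quasi-analytic class $\C$, the symmetric matrix $a(z)$ is positive definite for every $z$, and $h$ is not constant.
\item[(ii)] $b$ is progressively measurable and $\int_0^t|b_u|^2\ud u<\infty$ a.s.\ for every $t$.
\item[(iii)] $Z$ has finitely many jumps on bounded intervals. They occur at totally inaccessible times, and $Z_t\in\Er$ whenever $\Delta Z_t\ne0$.
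\end{itemize}
\end{assumption}

By~\eqref{eq:zero}, the open set $\Er$ has full Lebesgue measure. The matrix $(\Gamma(\varphi_i,\varphi_j)(z))$ has the same rank as $\ud\Phi(z)$, and its entries are observables. Hence the value $\Phi(z)$ determines whether $z\in\Er$.

\begin{remark}
The number $r$ is attained after at most $n-1$ rounds of applying $\Gamma$. Indeed, suppose that one round does not increase the maximal rank. Take a family $F$ of independent observables attaining that rank before the round. On some open set $\Gamma(F,F)$ is a function of $F$, so the functions of $F$ are stable under $\Gamma$ and include all observables. The larger minors of $\ud\Phi$ vanish on that open set, and therefore on $E$.
\end{remark}

\begin{lemma}\label{lem:adapted}
The process $\Phi(Z)$ is $\bH$-adapted.
\end{lemma}

\begin{proof}
If $\varphi_i(Z)$ and $\varphi_j(Z)$ are $\bH$-adapted, so is the continuous part $\int\Gamma(\varphi_i,\varphi_j)(Z_u)\ud u$ of their quadratic covariation. Its right derivative is adapted because $\bH$ is right-continuous.
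\end{proof}

\section{Structure of the filtration $\bH$}\label{sec:structure}

\subsection{The foliation defined by the observables}

A {\em chart} is a submersion $y:U\to V$ of class $\C$, from an open set $U\subseteq E$ onto a connected open set $V\subseteq\R^r$, such that
\[
\Phi=\Psi\circ y,\qquad \Gamma(y^i,y^k)=\alpha^{ik}\circ y
\]
for some $\Psi=(\psi_j)$ and $\alpha=(\alpha^{ik})$ with components of class $\C$. Let $E^\circ$ be the union of the domains of all charts.

\begin{lemma}\label{lem:charts}
The open set $E^\circ$ contains $\Er$. Its complement in $E$ is contained in a countable union of smooth submanifolds of codimension two.
\end{lemma}

We give $V$ the Riemannian metric $\alpha^{-1}$ and denote its balls by $B(v,\delta)$. A point of $V$ is {\em regular} if $\Psi$ is an immersion there, that is, if it is the image of a point of $\Er$. Regular points are dense. Given two charts, a {\em match} is a local isometry $\gamma$ of class $\C$, from an open subset of $V$ into $V'$, such that $\Psi'\circ\gamma=\Psi$.

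If two charts are defined near $z$, then $\ker\ud y=\ker\ud y'$ on $\Er$, and so everywhere near $z$. Thus $y'=\gamma\circ y$ near $z$ for some match $\gamma$.

\begin{lemma}\label{lem:match}
Consider two charts, possibly equal, and points $v\in V$, $v'\in V'$.
\begin{itemize}
\item[(i)] If $v$ is regular and $\Psi(v)=\Psi'(v')$, there is a unique germ of a match sending $v$ to $v'$.
\item[(ii)] If $\exp_v$ and $\exp_{v'}$ are diffeomorphisms on the tangent balls of radius $\delta$, then every germ of a match sending $v$ to $v'$ extends to a match on $B(v,\delta)$.
\item[(iii)] Every $v_0\in V$ is the centre of a normal ball $B$, relatively compact in $V$, with the following property. There is a finite group $K$ of matches of a larger ball onto itself, fixing $v_0$, such that
\begin{equation}\label{eq:orbit}
B\cap\Psi^{-1}(\Psi(v))=Kv\qquad\text{for every regular }v\in B.
\end{equation}
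\end{itemize}
\end{lemma}

Both proofs are postponed to Appendix~\ref{app}. A ball $B$ as in (iii), together with its chart and its group, is called a {\em cell}. We fix countably many cells such that the sets $y^{-1}(B)$ cover $E^\circ$.

We use Girsanov's theorem in the following form.
\begin{itemize}
\item[(G)] Let $X$ be a continuous It\^o process on a bounded interval, with a.s.\ square-integrable drift and $\ud\langle X\rangle=\varsigma\varsigma^\top(X)\ud t$. Suppose that $\varsigma$ is smooth and bounded, with bounded derivatives and bounded inverse. Condition on any part of the initial $\sigma$-field which contains $\sigma(X_0)$. Then the law of $X$ is absolutely continuous with respect to that of the diffusion started at $X_0$ with coefficient $\varsigma$ and any given bounded smooth drift.
\end{itemize}
This follows by changing the drift up to the time at which its energy reaches $k$, and letting $k\to\infty$.

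\begin{lemma}\label{lem:polar}
For each $t>0$ the law of $Z_t$ is absolutely continuous. Almost surely, $Z_t$ and $Z_{t^-}$ belong to $E^\circ$ for all $t>0$.
\end{lemma}

\begin{proof}
Take a rational $s$ and a rational ball $O$ with closure in $E$. Extend $a^{1/2}$ from $O$ to a coefficient $\varsigma$ as in (G), and solve $\ud X=b\,\ud t+\varsigma(X)\ud W$ with $X_s=Z_s$. Then $X=Z$ until $Z$ jumps or leaves $O$. A smooth uniformly elliptic diffusion has densities, and at positive times it does not hit a submanifold of codimension two~\cite[Chapter 11]{friedman}. By (G) the same holds for $X$.

For every $t>0$ there are $s<t$ and $O$ such that $Z_{t^-}=X_t$. Lemma~\ref{lem:charts} now gives the assertions for $Z_{t^-}$, and Assumption~\ref{ass}(iii) gives them for $Z_t$.
\end{proof}

\subsection{The representation theorem}

Choose a vector $F$ of $r$ observables whose differentials are independent at some point, hence almost everywhere. Write $\Gamma(F,F)=DD^\top$ where this matrix is invertible, with $D$ lower triangular and with positive diagonal. By Lemma~\ref{lem:adapted} and Stricker's theorem, $F(Z)$ is an $\bH$-semimartingale. Its continuous martingale part $C$ has bracket $\int\Gamma(F,F)(Z_u)\ud u$. By Lemma~\ref{lem:polar} and L\'evy's theorem, the {\em innovation process}
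\[
I_t=\int_0^tD^{-1}(Z_u)\,\ud C_u
\]
is an $r$-dimensional $\bH$-Brownian motion.

Let $T_1<T_2<\cdots$ be the times of the {\em visible} jumps, namely those of $\Phi(Z)$. They are totally inaccessible $\bH$-stopping times. Put
\[
m(\ud t,\ud x)=\sum_{k:\,T_k<\infty}\delta_{(T_k,\Phi(Z_{T_k}))}(\ud t,\ud x),
\]
and let $\nu$ be the $\bH$-compensator of $m$.

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, every square-integrable $\bH$-martingale $M$ has the form
\begin{equation}\label{eq:rep}
M_t=M_0+\int_0^t\zeta_u\cdot\ud I_u+\int_0^t\!\!\int w(u,x)\,(m-\nu)(\ud u,\ud x),
\end{equation}
with $\bH$-predictable $\zeta\in L^2(\ud t\,\ud\P)$ and $w\in L^2(\nu\,\ud\P)$. In particular, if $Z$ is continuous, then so is $M$.
\end{theorem}

The classical theorem is the case where $Z$ is continuous and both $a$ and $h$ are the identity.

We first localize. Let $s>0$ be an $\bH$-stopping time. Let $B$ be a cell with group $K$, and write $V_*,\Psi_*,\alpha_*$ for the data of its chart. Set
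\[
\Omega_0=\{s<\infty,\ Z_s\in\Er,\ \Phi(Z_s)\in\Psi_*(B)\},\qquad \G^0=\H_{s^-}\vee\sigma(\Phi(Z_s)).
\]
Then $\Omega_0\in\G^0$. We discard it if it is null, and otherwise work under $\P(\cdot|\Omega_0)$. By~\eqref{eq:orbit}, $\Psi_*$ induces a continuous injection on the $\sigma$-compact set of regular orbits in $B/K$, and this injection has a Borel inverse $\chi$. Choose a $\G^0$-measurable point $v$ in the orbit $\chi(\Phi(Z_s))$. Let $\theta$ be the first visible jump time strictly after $s$.

\begin{lemma}\label{lem:lift}
There is a continuous $(\F_{s+u})$-adapted process $\Xi$ in $\overline B$, started at $v$ and stopped at $\kappa=1\wedge\inf\{u:\Xi_u\notin B\}$, with the following properties. On $[0,\kappa]$ it is an It\^o process with a.s.\ square-integrable drift and $\ud\langle\Xi\rangle=\alpha_*(\Xi)\ud u$. Moreover,
\begin{equation}\label{eq:lift}
\Psi_*(\Xi_u)=\Phi(Z_{s+u}),\qquad 0\le u<\tau:=\kappa\wedge(\theta-s).
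\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app}. Note that $\tau>0$. The state $Z$ need not lie in the domain of the chart of $B$; the agent could not tell whether it does.

\begin{proposition}\label{prop:local}
On $\Omega_0$ we have $\H_s=\G^0$. Every bounded $\bH$-martingale $M$ is continuous on $(s,s+\tau)$ and satisfies there $\ud[M]_t=|\zeta_t|^2\ud t$, where $\zeta=\ud[M,I]/\ud t$.
\end{proposition}

\begin{proof}
Let $\overline\Xi=K\Xi$ be the orbit of $\Xi$. Let $\bG=\{\G_u\}$ be the complete right-continuous filtration generated by $\G^0$ and $\overline\Xi$.

{\em Step 1: $s+\tau$ is an $\bH$-stopping time, and $\H_{s+u}$ and $\G_u$ have the same trace on $\{u<\tau\}$.}
Almost surely $Z_q\in\Er$ for every rational $q>0$. By~\eqref{eq:orbit} and~\eqref{eq:lift},
\begin{equation}\label{eq:chi}
\overline\Xi_{q-s}=\chi(\Phi(Z_q))\qquad\text{for rational }q\in(s,s+\tau).
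\end{equation}
Thus $\tau>u$ if and only if, for some $u'\in(u,1\wedge(\theta-s))$, the right-hand side is defined and stays in a compact subset of $B/K$ for all rational $q\in(s,s+u')$. Since $u'$ can be taken arbitrarily close to $u$, this event belongs to $\H_{s+u}$. By~\eqref{eq:chi} and right-continuity, its intersection with any set of $\G_u$ also belongs to $\H_{s+u}$.

Conversely, $\H_{s+u}$ is contained in the $\sigma$-field generated by $s$ and the path of $Y$ before $s+u+1/k$. The map $\Psi_*$ is $K$-invariant. Hence, on $\{u+1/k<\tau\}$, this path is determined by $\G^0$ and by $\overline\Xi$ on $[0,u+1/k]$. A set of $\H_{s+u}$ therefore agrees on that event with a set $A_k\in\G_{u+1/k}$. It agrees with $\limsup_kA_k\in\G_u$ on $\{u<\tau\}$.

{\em Step 2: the $\bG$-martingales.}
Call a continuous semimartingale $X$ {\em driven by} $\Xi$ if, for some measurable process $\eta$,
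\begin{equation}\label{eq:driven}
\ud[X,\Xi]=\alpha_*(\Xi)\eta\,\ud u,\qquad \ud[X]=\eta^\top\alpha_*(\Xi)\eta\,\ud u\qquad\text{before }\kappa.
\end{equation}
This property is preserved by smooth functions of several such processes, by adding a continuous process of finite variation, and by absolutely continuous changes of measure.

On the product of $(\Omega_0,\G^0)$ with the path space of $\Xi$, define $\Q$ as follows. It agrees with our measure on $\G^0$ and, given $\G^0$, it makes $\Xi$ a Riemannian Brownian motion started at $v$ and stopped at $\kappa$. Extend $\alpha_*$ outside $\overline B$ and continue $\Xi$ after $\kappa$ without drift. Then (G) shows that the actual joint law is absolutely continuous with respect to $\Q$.

The group $K$ consists of isometries which preserve $B$. Under $\Q$, the conditional law of the future of $\overline\Xi$ given the past of $\Xi$ therefore depends only on the current time and orbit. Hence every $(\bG,\Q)$-martingale is a martingale in the filtration generated by $\G^0$ and $\Xi$. By the representation theorem for a smooth elliptic diffusion, it is driven by $\Xi$.

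By Bayes' formula, a uniformly integrable $\bG$-martingale under the actual law is a ratio of two $(\bG,\Q)$-martingales, whose denominator a.s.\ never vanishes. So it is driven by $\Xi$ as well. Moreover, Blumenthal's law under $\Q$ gives $\G_0=\G^0$. Step~1 with $u=0$ now yields $\H_s=\G^0$.

{\em Step 3: the $\bH$-martingales.}
We may assume $M\ge0$. Consider the c\`adl\`ag bounded $\bG$-supermartingales
\[
L_u=\bE[M_{s+\tau}\I_{\{u<\tau\}}|\G_u],\qquad L'_u=\P(u<\tau|\G_u).
\]
Both $L'$ and $L'_-$ are positive on $[0,\tau)$. Step~1 and optional stopping give $M_{s+u}=L_u/L'_u$ on this interval.

The martingale parts of $L$ and $L'$ are driven by $\Xi$. Their predictable parts are continuous before $\kappa$. Indeed, all $\bG$-martingales are continuous, so $\kappa$ is predictable. If $\varrho>0$ is $\bG$-predictable, the expected size of the jump of the predictable part of $L$ at $\varrho$, on $\{\varrho<\kappa\}$, is $\bE[M_{s+\tau}\I_{\{\tau=\varrho<\kappa\}}]$. This is zero, because $s+\varrho$ is $\bF$-predictable and $\theta$ is totally inaccessible. The same argument applies to $L'$.

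Thus $X=M_{s+\cdot}$ is continuous and satisfies~\eqref{eq:driven} on $[0,\tau)$; recall that quadratic covariations do not depend on the filtration. On this interval $F(Z_{s+u})=\psi(\Xi_u)$, where $\psi$ consists of $r$ components of $\Psi_*$. Its Jacobian $\psi'$ is a square matrix with $\psi'\alpha_*\psi'^\top=DD^\top$, so it is invertible at almost every time. We conclude that $\zeta=D^{-1}\psi'\alpha_*\eta$ and $|\zeta|^2=\eta^\top\alpha_*\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $s$ range over the positive rationals and $B$ over our cells. We claim that the resulting intervals $(s,s+\tau)$ a.s.\ cover $(0,\infty)\setminus\{T_1,T_2,\dots\}$.

Let $t$ belong to this set. By Lemma~\ref{lem:polar}, $Z_{t^-}\in y^{-1}(B)$ for one of the cells. Choose a rational $s>0$ with $0<t-s<1$ such that, on $[s,t)$, the process $Z$ is continuous and stays in a compact subset of $y^{-1}(B)$. Then $\Omega_0$ occurs and $\theta>t$. By~\eqref{eq:chi}, $\Xi_u\in Ky(Z_{s+u})$ for $u<\tau\wedge(t-s)$. Hence $\Xi$ cannot reach $\partial B$ by time $t-s$. So $\tau>t-s$, which proves the claim.

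Let $M$ be bounded, and let $M'=M-M_0-\int\zeta\cdot\ud I$ be its part orthogonal to $I$. By Proposition~\ref{prop:local} and the claim, $[M']=[M]-\int|\zeta|^2\ud t$ is locally constant away from the times $T_k$. Therefore $M'$ is purely discontinuous and jumps only at these times.

Now apply Proposition~\ref{prop:local} with $s=T_k$. Since $Z_{T_k}\in\Er$, the events $\Omega_0$ of the various cells cover $\{T_k<\infty\}$. We obtain
\begin{equation}\label{eq:HT}
\H_{T_k}=\H_{T_k^-}\vee\sigma(\Phi(Z_{T_k}))\qquad\text{on }\{T_k<\infty\}.
\end{equation}
Hence $\Delta M'_{T_k}=w(T_k,\Phi(Z_{T_k}))$ for all $k$, with a predictable function $w$, and $\bE\int w^2\ud\nu=\bE[M']_\infty<\infty$. As $\nu$ has no atoms in time, the integral of $w$ against $m-\nu$ has the same jumps as $M'$, and so it equals $M'$.

Finally, bounded martingales are dense among the square-integrable ones, and those of the form~\eqref{eq:rep} are a closed subspace.
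\end{proof}

Let $\pi_t$ be the conditional law of $Z_t$ given $\H_t$, in its c\`adl\`ag version. The next result, proved in Appendix~\ref{app}, shows that no further dimension of the state is revealed.

\begin{proposition}\label{prop:density}
For each $t>0$, almost surely, $\Phi^{-1}(\Phi(Z_t))$ is a submanifold of dimension $n-r$, and $\pi_t$ is absolutely continuous with respect to its volume measure (the counting measure if $r=n$).
\end{proposition}

\section{The filtering equation}\label{sec:filter}

In this section and the next, $b_t=b(t,Z_t)$ for a locally bounded Borel function $b$. The state jumps from $z$ to $\ud z'$ at rate $J(t,z,\ud z')$, where $J$ has bounded total mass. The proof of Lemma~\ref{lem:polar} shows that $Z_{t^-}$ has a density. So the last requirement in Assumption~\ref{ass}(iii) holds if $J(t,z,E\setminus\Er)=0$ for almost all $(t,z)$. This covers jumps with a density and jumps given by a family of local diffeomorphisms. Set
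\begin{gather*}
\L^cf=\partial_tf+b\cdot\nabla f+\tfrac12\operatorname{tr}(a\nabla^2f),\qquad
\L f=\L^cf+\int\big(f(t,z')-f(t,z)\big)J(t,z,\ud z'),\\
F^c_t=F(Z_t)-F(Z_0)-\sum_{u\le t}\Delta F(Z)_u .
\end{gather*}
We assume that $\bE\int_0^t|\L^cF(u,Z_u)|\ud u<\infty$ for all $t$. We write $\Cov_{\pi_t}(f,g)=\pi_t(fg)-\pi_t(f)\pi_t(g)$ and
\[
\nu_t^{\pi,f}(\ud x)=\int\pi_{t^-}(\ud z)\int J(t,z,\ud z')\,f(t,z')\,\I_{\{\Phi(z')\ne\Phi(z)\}}\,\delta_{\Phi(z')}(\ud x),\qquad \nu^\pi_t=\nu_t^{\pi,1}.
\]
Projection on $\bH$ gives
\begin{equation}\label{eq:Inu}
\ud I_t=D^{-1}(Z_t)\big(\ud F^c_t-\pi_t(\L^cF)\ud t\big),\qquad \nu(\ud t,\ud x)=\nu^\pi_t(\ud x)\,\ud t.
\end{equation}
The processes $D(Z)$ and $F^c$ and the measure $m$ are read off the observed path.

\begin{theorem}\label{th:ks}
Let $f\in C^{1,2}$ be bounded, with $\bE\int_0^t(|\L f|+\Gamma(f,f))(u,Z_u)\ud u<\infty$ for all $t$. Then
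\begin{equation}\label{eq:ks}
\pi_t(f)=\pi_0(f)+\int_0^t\pi_u(\L f)\ud u+\int_0^t\zeta^f_u\cdot\ud I_u+\int_0^t\!\!\int w^f(u,x)\,(m-\nu)(\ud u,\ud x),
\end{equation}
where
\begin{equation}\label{eq:gain}
\zeta_t^f=D^{-1}(Z_t)\big(\pi_t(\Gamma(f,F))+\Cov_{\pi_t}(f,\L^cF)\big),\qquad
w^f(t,x)=\frac{\ud\nu_t^{\pi,f}}{\ud\nu^\pi_t}(x)-\pi_{t^-}(f).
\end{equation}
\end{theorem}

\begin{proof}
The process $\pi(f)-\int\pi(\L f)\ud u$ is an $\bH$-martingale with bounded jumps. After localization, Theorem~\ref{th:main} gives~\eqref{eq:ks} with some integrands $\zeta$ and $w$. We identify them as in~\cite{fkk,cc}.

Stop at $\bH$-stopping times which make $F^c$ and its bracket bounded. The $\bF$-drift of $f(t,Z_t)F^c_t$ is $F^c\L f+f\L^cF+\Gamma(f,F)$. Its projection $\pi(f)F^c$ therefore has the $\bH$-drift
\[
F^c\pi(\L f)+\pi(f\L^cF)+\pi(\Gamma(f,F)).
\]
The product rule in $\bH$ gives instead $F^c\pi(\L f)+\pi(f)\pi(\L^cF)+D\zeta$. Hence $\zeta=\zeta^f$.

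For bounded predictable $\phi$ with bounded support in time,
\[
\bE\sum_k\phi(T_k,\Phi(Z_{T_k}))f(T_k,Z_{T_k})=\bE\int\!\!\int\phi\,\ud\nu_t^{\pi,f}\,\ud t=\bE\int\phi\,\frac{\ud\nu^{\pi,f}}{\ud\nu^\pi}\,\ud m .
\]
By~\eqref{eq:HT}, $\pi_{T_k}(f)$ is the value of $\ud\nu^{\pi,f}/\ud\nu^\pi$ at $(T_k,\Phi(Z_{T_k}))$. Hence we may take $w=w^f$.
\end{proof}

We now show that the equation determines the filter, by a variant of the argument in~\cite{ko}. Call an $\bH$-adapted c\`adl\`ag probability-valued process $\rho$ {\em admissible} if:
\begin{itemize}
\item $\rho_0=\pi_0$, and $\rho_t$ is carried by $\{h=Y_t\}$;
\item $\nu_t^\rho$ is equivalent to $\nu_t^\pi$ for almost all $(t,\omega)$;
\item $e_t=D^{-1}(Z_t)(\rho_t-\pi_t)(\L^cF)$ is defined and a.s.\ locally square-integrable in $t$.
\end{itemize}
It is a {\em solution} if~\eqref{eq:ks} holds for all $f\in C_c^2(E)$ after replacing $\pi$ by $\rho$ throughout~\eqref{eq:Inu}--\eqref{eq:gain}.

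\begin{theorem}\label{th:unique}
Suppose that $Z$ is $\bF$-Markov with a Borel transition function $P_{s,t}$. Suppose also that, for all $s$ and all probabilities $\lambda$, the flow $\lambda P_{s,t}$ is the unique probability-valued solution of
\begin{equation}\label{eq:fp}
\lambda_t(f)=\lambda(f)+\int_s^t\lambda_u(\L f)\ud u,\qquad t\ge s,\quad f\in C^2_c(E).
\end{equation}
Then $\pi$ is the only admissible solution.
\end{theorem}

\begin{proof}
Let $\rho$ be one. Consider the positive local martingale
\[
\Lambda=\mathcal E\Big(\int e\cdot\ud I+\int\Big(\frac{\ud\nu^\rho}{\ud\nu^\pi}-1\Big)\ud(m-\nu)\Big),
\]
reduced by bounded stopping times $\tau_k\uparrow\infty$. By Girsanov's theorem, $\rho(f)-\int\rho(\L f)\ud u$ stopped at $\tau_k$ is a bounded martingale under $\Lambda_{\tau_k}\cdot\P$. Let $A\in\H_s$. The measures
\[
\lambda_t=\bE\big[\I_{A\cap\{s<\tau_k\}}\Lambda_{\tau_k}\,\rho_{t\wedge\tau_k}P_{t\wedge\tau_k,t}\big],\qquad t\ge s,
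\]
then have constant mass and solve~\eqref{eq:fp}. Hence $\lambda_t=\lambda_sP_{s,t}$. Discard the event $\{\tau_k\le t\}$ on the left and let $k\to\infty$. For bounded Borel $f\ge0$ we get
\[
\bE[\I_A\Lambda_t\rho_t(f)]\le\bE[\I_A\Lambda_s\rho_s(P_{s,t}f)].
\]
Take $A=A_0\cap\{Y_{t_1}\in A_1,\dots,Y_{t_j}\in A_j\}$, with $A_0\in\H_0$ and $t_1<\dots<t_j\le t$. Apply the inequality at $t_j,\dots,t_1,0$ in turn, using $\I_{A_i}(Y_{t_i})\rho_{t_i}(f)=\rho_{t_i}(\I_{A_i}(h)f)$. The Markov property gives $\bE[\I_A\Lambda_t\rho_t(f)]\le\bE[\I_Af(Z_t)]$.

These sets form a semiring. It generates $\H_t$, since $\H_t=\H_{t^-}$ for $t>0$ by Theorem~\ref{th:main}. Thus $\Lambda_t\rho_t\le\pi_t$, and in particular $\Lambda\le1$. So $\Lambda$ is a martingale with mean one, which forces $\Lambda=1$ and $\rho=\pi$.
\end{proof}

\section{The $\bH$-pseudo optimal strategy}\label{sec:hedging}

Let the discounted price be $S=Z^1$ and let $h(z)=z^1$, so that $\bH$ is the price filtration. Choose $F^1=z^1$, fix a maturity $T$, and put
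\[
\mu=b^1+\int(z'^1-z^1)J(t,z,\ud z'),\qquad c=a^{11}+\int(z'^1-z^1)^2J(t,z,\ud z').
\]
We assume that $S_0\in L^2$, that $\bE\int_0^Tc(t,Z_t)\ud t<\infty$, and that $\mu^2/c$ is bounded. Then $S=S_0+N+\int\pi(\mu)\ud t$, where
\[
\ud N_t=\sqrt{a^{11}(Z_t)}\,\ud I^1_t+\int(x_1-S_{t^-})(m-\nu)(\ud t,\ud x),\qquad \ud\langle N\rangle_t=\pi_t(c)\,\ud t.
\]
This is the structure condition of~\cite{ccc}. The ratio $\pi(\mu)^2/\pi(c)$ is bounded, by Jensen's inequality.

We recall two facts. Since the mean-variance tradeoff $\int_0^T\pi(\mu)^2/\pi(c)\,\ud t$ is bounded, every $\xi\in L^2(\H_T)$ has a unique F\"ollmer--Schweizer decomposition~\cite{ms}
\begin{equation}\label{eq:fs}
\xi=V_0+\int_0^T\beta_t\,\ud S_t+A_T .
\end{equation}
Here $V_0\in L^2(\H_0)$, $\beta\in L^2(N)$ is $\bH$-predictable, and $A$ is a square-integrable $\bH$-martingale, null at zero and orthogonal to $N$. Moreover, $\beta$ is the {\em $\bH$-pseudo optimal strategy}, with value $V=V_0+\int\beta\,\ud S+A$ and cost $V_0+A$. It is locally risk-minimizing, because $\langle N\rangle$ is strictly increasing and the drift is continuous~\cite[Theorem 3.3 and Proposition 3.4]{schweizer}. We write $\beta=\beta^\H(\xi)$.

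\begin{theorem}\label{th:hedge}
{\rm (i)} For every $\xi\in L^2(\H_T)$, the value $V$ and the strategy $\beta=\beta^\H(\xi)$ are given by the unique square-integrable solution $(V,\zeta,w)$ of
\begin{align}
V_t&=\xi-\int_t^T\beta_u\pi_u(\mu)\ud u-\int_t^T\zeta_u\cdot\ud I_u-\int_t^T\!\!\int w\,\ud(m-\nu),\label{eq:bsde}\\
\beta_t&=\frac{1}{\pi_t(c)}\Big(\sqrt{a^{11}(Z_t)}\,\zeta_t^1+\int w(t,x)(x_1-S_{t^-})\nu^\pi_t(\ud x)\Big)\quad\text{for a.e. }t.\label{eq:beta}
\end{align}
The residual risk is $\bE[A_T^2]=\bE\int_0^T\big(|\zeta_t|^2+\int w^2\ud\nu^\pi_t-\beta_t^2\pi_t(c)\big)\ud t$.

{\rm (ii)} Let $\xi=H(S_T)$. Suppose that $g\in C^{1,2}$ is bounded, that $\bE\int_0^T\Gamma(g,g)(t,Z_t)\ud t<\infty$, and that $g$ solves the full-information problem
\[
\L g=\mu\beta^\F,\qquad g(T,z)=H(z^1),
\]
where
\[
c\,\beta^\F=\Gamma(g,z^1)+\int\big(g(t,z')-g(t,z)\big)(z'^1-z^1)J(t,z,\ud z').
\]
Define, taking predictable versions,
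\[
\bar\beta_t=\frac{\pi_t(c\beta^\F)+\Cov_{\pi_t}(g,\mu)}{\pi_t(c)},\qquad
R=\int_0^T\big(\pi_t(\mu\beta^\F)-\bar\beta_t\pi_t(\mu)\big)\ud t .
\]
Then $\beta^\H(\xi)=\bar\beta+\beta^\H(R)$. If $\mu=0$, or if $\mu$ and $c$ are functions of $(t,\Phi(z))$, then $R=0$ and $(V,\zeta,w)=(\pi(g),\zeta^g,w^g)$.
\end{theorem}

\begin{proof}
(i) Theorem~\ref{th:main} applied to $\int\beta\,\ud N+A$ gives~\eqref{eq:bsde}. Taking the bracket with $N$ gives~\eqref{eq:beta}. Conversely, for any solution, \eqref{eq:beta} says that the martingale part of $V$ minus $\int\beta\,\ud N$ is orthogonal to $N$. So we recover~\eqref{eq:fs}, and uniqueness follows. The formula for the risk comes from the same orthogonality.

(ii) By the Cauchy--Schwarz inequality, $c(\beta^\F)^2\le\Gamma(g,g)+\mathrm{const}$. Hence $\L g(t,Z_t)\in L^2(\ud t\,\ud\P)$. Theorem~\ref{th:ks} thus applies on $[0,T]$, and the martingale part $M^g$ of $\pi(g)$ is square-integrable. Since $D$ is lower triangular, \eqref{eq:gain} gives
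\[
\sqrt{a^{11}}\,(\zeta^g)^1=\pi(\Gamma(g,z^1))+\Cov_\pi(g,b^1).
\]
All jumps of $S$ are visible, so
\[
\int w^g\,(x_1-S_-)\,\ud\nu^\pi=\pi\Big(\int\big(g(t,z')-\pi(g)\big)(z'^1-z^1)J(t,\cdot,\ud z')\Big).
\]
The sum of the two expressions is $\pi(c\beta^\F)+\Cov_\pi(g,\mu)$. Therefore $M^g=\int\bar\beta\,\ud N+\bar A$, with $\bar A$ orthogonal to $N$. It follows that $R\in L^2$ and
\[
\xi=\pi_T(g)=\pi_0(g)+\int_0^T\bar\beta_t\,\ud S_t+\bar A_T+R .
\]
Uniqueness in~\eqref{eq:fs} gives the formula. In the two particular cases the integrand of $R$ vanishes.
\end{proof}

\begin{corollary}
Let $J=0$. Every claim in $L^2(\H_T)$ has constant cost if and only if $\partial_ka^{11}\equiv0$ for all $k\ge2$.
\end{corollary}

\begin{proof}
This condition is equivalent to $r=1$. Indeed, $a^{11}=\Gamma(z^1,z^1)$ is an observable, and under the condition the functions with $\partial_kf\equiv0$ for all $k\ge2$ are stable under $\Gamma$. If $r=1$, Theorem~\ref{th:main} gives $A=0$. If $r\ge2$, take $\xi=I_T^2$.
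\end{proof}

\begin{remark}
For continuous prices, \cite[Section 4]{ccc} identifies the minimal martingale measure $\P^0$ of $\bH$ with the restriction of the minimal martingale measure $\P^*$ of $\bF$. This is valid in the diffusion model treated there. We have avoided it because it can fail when $r\ge2$.

For example, let $\vartheta=\pm1$ be an $\F_0$-measurable fair sign, and let
\[
U_t=\vartheta t+W^1_t,\qquad X_t=\vartheta t+W_t^2,\qquad \ud S_t=S_t(2+\tanh X_t)\,\ud U_t,\quad S_0=1.
\]
Then $\bH$ is generated by $(U,X)$. The $\bH$-drift of $X$ is $\tanh(U+X)$ under $\P$, and hence under $\P^0$. Under $\P^*$ the process $U$ is independent of $(\vartheta,X)$, so this drift is $\tanh X$.
\end{remark}

\section{Markovian models}\label{sec:models}

In all models below, the Brownian motions $W^i$ are independent.

\subsection{A two-factor variance model}

On $E=(0,\infty)^3$, let $v=X^1+X^2$ and
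\[
\ud S=b^0\ud t+S\sqrt v\,\ud W^0,\qquad \ud X^i=b^i\ud t+\eta_i\sqrt{X^i}\,\ud W^i,\quad i=1,2,
\]
with $\eta_i>0$ and drifts which keep the state in $E$. The first two rounds of $\Gamma$ reveal $v$ and $\eta_1^2X^1+\eta_2^2X^2$. If $\eta_1\ne\eta_2$, the price therefore reveals both factors.

If $\eta_1=\eta_2=\eta$, all observables are functions of $(S,v)$, and $r=2$. The filter has a density on the segment $x_1+x_2=v_t$. Under the hypotheses of Section~\ref{sec:filter}, the second innovation and its gain are
\[
\ud I^2=\frac{\ud v-\pi(b^1+b^2)\ud t}{\eta\sqrt v},\qquad
(\zeta^f)^2=\frac{\eta^2\pi(x_1\partial_{x_1}f+x_2\partial_{x_2}f)+\Cov_\pi(f,b^1+b^2)}{\eta\sqrt v}.
\]

\subsection{A model which crosses its critical set}

Let $p=x_1^2x_2^2$ and $q=x_1^2+x_2^2$, and consider
\[
\ud S=b^0\ud t+\sqrt{1+p(X)}\,\ud W^0,\qquad \ud X^i=b^i\ud t+\ud W^i,\quad i=1,2.
\]
We have $\Gamma(p,p)=4pq$, $\Gamma(p,q)=8p$ and $\Gamma(q,q)=4q$. So $r=3$, and at regular points $\Phi$ determines $X$ up to the eight symmetries of the square. The rank drops on the axes and on the diagonals, which $X$ crosses infinitely often once it reaches them. There the eight candidate positions merge in pairs and separate again. By Theorem~\ref{th:main} the filter is nevertheless continuous, and it is driven by three Brownian motions, whatever the drifts are.

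\subsection{A model with a flat observation function}

\begin{proposition}\label{prop:flat}
If $\C$ is not quasi-analytic, there is $h\in\C$ such that the filtration of $h(W)$, with $W$ a scalar Brownian motion, has a bounded discontinuous martingale. Hence Theorem~\ref{th:main} holds for a class $\C$ if and only if $\C$ is quasi-analytic.
\end{proposition}

\begin{proof}
Such a class contains a nonzero function $h$ with compact support~\cite[Theorem 19.10]{rudin}. Translate it so that the least point of its support is $1$. Then $\varrho=\inf\{t:h(W_t)\ne0\}$ is a.s.\ the hitting time of $1$, and $\H_t$ is trivial on $\{t<\varrho\}$. For $t\le1$,
\[
\P(\varrho>1|\H_t)=\I_{\{t<\varrho\}}\,\P(\varrho>1)/\P(\varrho>t).
\]
This martingale jumps on $\{\varrho<1\}$, although $m=0$.
\end{proof}

\subsection{A model with vanishing volatility}

Let $\vartheta_0,\vartheta_1$ be independent $\F_0$-measurable standard normal variables, and let
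\begin{equation}\label{eq:degenerate}
\ud Y_t=(\vartheta_0+\vartheta_1t)\ud t+v_t\,\ud W^1_t,\qquad Y_0=0,\qquad v_t=1+W_t^2 .
\end{equation}
For $Z=(Y,v)$ the matrix $a=\operatorname{diag}(v^2,1)$ is polynomial. It degenerates only on a line, and the fields $v\partial_y$ and $\partial_v$ satisfy H\"ormander's condition.

\begin{proposition}\label{prop:degenerate}
In model~\eqref{eq:degenerate}, the martingale $\bE[\vartheta_1|\H_t]$ jumps with positive probability at the first zero $\varrho$ of $v$.
\end{proposition}

\begin{proof}
The process $v^2$ is observed, so $\varrho$ is $\bH$-predictable. It suffices to show that $\vartheta_1$ is $\H_\varrho$-measurable but not $\H_{\varrho^-}$-measurable.

For rational $q$, let $d_q$ be the first zero of $v$ after $q$. As $t\uparrow d_q$ we have $\log|v_t|\to-\infty$, so $\int_q^tv_u^{-2}\ud u\to\infty$. The strong law for continuous local martingales gives
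\[
\frac{\int_q^tv_u^{-2}\,\ud Y_u}{\int_q^tv_u^{-2}\,\ud u}\longrightarrow\vartheta_0+\vartheta_1d_q .
\]
Every interval $(\varrho,\varrho+\varepsilon)$ contains two distinct times $d_q$. Hence $\vartheta_1$ is $\H_\varrho$-measurable.

Now condition on the whole path of $v$ and on $Y$ up to a time $t<\varrho$. Then $(\vartheta_0,\vartheta_1)$ is Gaussian with precision matrix
\[
\Pi_t=\mathrm{Id}+\int_0^t(1,u)^\top(1,u)\,v_u^{-2}\ud u .
\]
With $\ell=(-\varrho,1)^\top$, the Cauchy--Schwarz inequality bounds the conditional variance of $\vartheta_1$ from below by
\[
(\ell^\top\Pi_t\ell)^{-1}\ge\Big(1+\varrho^2+\int_0^\varrho(\varrho-u)^2v_u^{-2}\ud u\Big)^{-1}.
\]
By Williams' time reversal~\cite[Chapter VII]{ry}, $v_{\varrho-u}$ is an initial piece of a three-dimensional Bessel process $\mathsf R_u$ from zero. Since $\bE[\mathsf R_u^{-2}]=1/u$, the integral is a.s.\ finite. Letting $t\uparrow\varrho$, we see that $\vartheta_1$ is not determined by $v$ and by $Y$ before $\varrho$. So it is not $\H_{\varrho^-}$-measurable.
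\end{proof}

\appendix
\section{Some proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:charts}]
Let $F$ be any $r$ observables such that $\omega=\ud F^1\wedge\dots\wedge\ud F^r$ is not identically zero. Call $z$ {\em good} if near $z$ we have $\omega=f\omega'$, where $f$ and $\omega'$ are of class $\C$ and $\omega'(z)\ne0$.

We first show that good points belong to $E^\circ$. On the dense set $\{\omega\ne0\}$ the form $\omega'$ is decomposable, and its kernel is $\ker\ud F=\ker\ud\Phi$. By continuity $\omega'$ is decomposable everywhere near $z$. Its kernel is then a distribution of class $\C$ and of rank $n-r$. Again by continuity, this distribution is involutive and is annihilated by every $\ud\varphi_j$.

Frobenius' theorem provides coordinates $(x,y)$ of class $\C$, on a product of balls, in which the leaves are the level sets of $y$. Thus $\Phi=\Psi\circ y$. Near a point where $\omega\ne0$, the map $y$ is a function of $F$. There $\Gamma(y^i,y^k)$ is a function of the observables $F$ and $\Gamma(F,F)$, so its $x$-derivatives vanish. By density they vanish everywhere, and $y$ is a chart. Since every point of $\Er$ is good for a suitable $F$, we get $\Er\subseteq E^\circ$.

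Now fix $F$. By quasi-analyticity, $\omega$ vanishes to finite order at each point. Let $\Sigma_k$ be the set where the order is exactly $k\ge1$, and let $z\in\Sigma_k$. Some derivative $f$ of order $k-1$ of a coefficient of $\omega$ satisfies $\ud f(z)\ne0$. Use $f$ as the first coordinate on a coordinate cube $O$ centred at $z$. Then $\Sigma_k\cap O$ lies in the connected hypersurface $O_0=O\cap\{f=0\}$. There are two cases.

If all derivatives of $\omega$ of order less than $k$ vanish on $O_0$, then $\omega=f^k\omega'$, with $\omega'\ne0$ on $\Sigma_k\cap O$. All points of $\Sigma_k\cap O$ are then good.

Otherwise one of these derivatives restricts to a nonzero function of class $\C$ on $O_0$, which vanishes on $\Sigma_k\cap O$. By~\eqref{eq:zero} applied in $O_0$, the set $\Sigma_k\cap O$ lies in countably many submanifolds of codimension two in $E$.

Countably many such cubes cover each $\Sigma_k$, which completes the proof.
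\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
(i) Let $\Gamma^\alpha$ be the operator $\Gamma$ built from $\alpha$. Whenever $\Gamma(\varphi_i,\varphi_j)=\varphi_k$, we have $\Gamma^\alpha(\psi_i,\psi_j)=\psi_k$ in every chart. Choose $r$ components $f$ of $\Psi$ such that $G=\Gamma^\alpha(f,f)$ is invertible at $v$. The corresponding components $\tilde f$ of $\Psi'$ have the same Gram matrix at $v'$. So $f$ and $\tilde f$ are local coordinates, and
\[
\frac{\partial}{\partial f^i}=\sum_k(G^{-1})_{ik}\,\Gamma^\alpha(f^k,\cdot).
\]
By induction, every derivative of $\psi_j$ in these coordinates is a polynomial in the components of $\Psi$ divided by a power of $\det G$. The formula is the same in both charts.

Hence $\psi_j\circ f^{-1}$ and $\psi_j'\circ\tilde f^{-1}$ have the same Taylor series at $f(v)$. They therefore agree on any ball around $f(v)$ on which both inverses are defined. Thus $\gamma=\tilde f^{-1}\circ f$ satisfies $\Psi'\circ\gamma=\Psi$. It is an isometry because $G$ is the inverse metric in these coordinates, and its entries are components of $\Psi$. Uniqueness holds since $\Psi'$ is injective near $v'$.

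(ii) The map $\exp_{v'}\circ\,\ud\gamma_v\circ\exp_v^{-1}$ is of class $\C$ on $B(v,\delta)$ and equals $\gamma$ near $v$. The identities which say that it preserves the metric and intertwines $\Psi$ and $\Psi'$ hold near $v$. By quasi-analyticity they hold on the whole ball.

(iii) Choose $R>0$ so small that, for every $v$ in the compact ball $\overline B(v_0,R)$, the map $\exp_v$ is a diffeomorphism on the tangent ball of radius $3R$. Let $\mathcal K$ be the set of matches $\gamma:B(v_0,R)\to V$ with $\gamma(v_0)\in\overline B(v_0,R)$. Each has the form $\exp_{\gamma(v_0)}\circ\,\ud\gamma_{v_0}\circ\exp_{v_0}^{-1}$, where $\ud\gamma_{v_0}$ is a linear isometry. Being a match is a closed condition on $(\gamma(v_0),\ud\gamma_{v_0})$, so $\mathcal K$ is compact.

It is also discrete. Let $\gamma_k\to\gamma$ in $\mathcal K$, and take a regular point $u\in B(v_0,R)$. Then $\gamma(u)$ is regular, so $\Psi$ is injective near $\gamma(u)$. From $\Psi\circ\gamma_k=\Psi\circ\gamma$ we get $\gamma_k=\gamma$ near $u$ for large $k$, and then on the whole ball. Hence $\mathcal K$ is finite.

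The set $K=\{\gamma\in\mathcal K:\gamma(v_0)=v_0\}$ is a finite group of isometries of $B(v_0,R)$. Choose $\delta<R/2$ such that every element of $\mathcal K\setminus K$ moves $v_0$ by more than $2\delta$, and let $B=B(v_0,\delta)$. Suppose that $v,v'\in B$, that $v$ is regular and that $\Psi(v)=\Psi(v')$. By (i) and (ii), some match on $B(v,3R)\supseteq B(v_0,R)$ sends $v$ to $v'$. It moves $v_0$ by less than $2\delta$, so its restriction belongs to $K$. This proves one inclusion in~\eqref{eq:orbit}, and the other is clear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
A {\em lift} at $z\in E^\circ$ is the germ at $z$ of a map $\ell=\gamma\circ y$, where $y$ is a chart and $\gamma$ is a match into $V_*$. This notion does not depend on the chart, and
\begin{equation}\label{eq:ell}
\Psi_*\circ\ell=\Phi,\qquad\Gamma(\ell,\ell)=\alpha_*\circ\ell .
\end{equation}
Lemma~\ref{lem:match}(i) and (ii) give two facts.
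\begin{itemize}
\item[(a)] If $z\in\Er$, $v'\in V_*$ and $\Psi_*(v')=\Phi(z)$, there is exactly one lift at $z$ with $\ell(z)=v'$.
\item[(b)] There is a Borel function $\varepsilon>0$ on $E^\circ$, bounded away from zero on compact sets, with the following property. Every lift at $z$ with $\ell(z)\in\overline B$ extends to the Euclidean ball of radius $2\varepsilon(z)$ around $z$, and it is a lift at each point of that ball.
\end{itemize}
For (b), cover a compact set by finitely many charts, and use that the injectivity radius is bounded below on compact sets. In a fixed countable atlas, the extension is given by the exponential formula in the proof of Lemma~\ref{lem:match}(ii). It is thus a Borel function of $(z,\ell(z),\ud\ell_z)$. In (a), $\ud\ell_z$ is determined measurably by $\ud\Psi_*\,\ud\ell=\ud\Phi$. The construction below is therefore adapted.

Start at $s_0=s$ with the lift $\ell_0$ at $Z_s$ such that $\ell_0(Z_s)=v$. Given $s_k$ and a lift $\ell_k$ at $Z_{s_k}$, set $\Xi_{t-s}=\ell_k(Z_t)$ until the first later time $s_{k+1}$ at which $Z$ jumps or has moved by $\varepsilon(Z_{s_k})$. Extend $\Xi$ to that time by continuity, and proceed as follows.
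\begin{itemize}
\item If $Z$ does not jump at $s_{k+1}$, let $\ell_{k+1}$ be the germ of $\ell_k$ at $Z_{s_{k+1}}$.
\item If $Z$ makes an invisible jump, then $Z_{s_{k+1}}\in\Er$ and $\Phi(Z_{s_{k+1}})=\Psi_*(\Xi_{s_{k+1}-s})$. Let $\ell_{k+1}$ be the lift given by (a) with this value of $\Xi$.
\item If $s_{k+1}=\theta$, continue $\Xi$ as the driftless diffusion with coefficient $\alpha_*^{1/2}$, driven by the first $r$ components of $W$.
\end{itemize}
In all cases, stop at $\kappa$.

By Lemma~\ref{lem:polar}, the closure of $Z([s,s+1])$ is a compact subset of $E^\circ$. Since $Z$ is c\`adl\`ag with finitely many jumps, there are finitely many steps. It\^o's formula and~\eqref{eq:ell} give~\eqref{eq:lift} and the stated bracket. They also show that the drift is bounded by a finite random multiple of $1+|b|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Almost surely $Z_t\in\Er$. Then the whole level set lies in $\Er$, and it carries $\pi_t$ by Lemma~\ref{lem:adapted}. Cover $\Er$ by countably many coordinate boxes $O$, each relatively compact in a larger one, with coordinates $(x,y)$ such that $y$ consists of $r$ observables and is a chart. In each box the level sets of $\Phi$ are those of $y$. It remains to show, when $r<n$, that the $x$-marginal of $\pi_t$ restricted to $O$ is absolutely continuous.

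Up to a null set, $\{Z_t\in O\}$ is the union over rational $s<t$ of the events $A_s$ on which $Z$ is continuous and stays in $O$ during $[s,t]$. On $A_s$, the coordinates of $Z$ agree on $[s,t]$ with a continuous It\^o process $(x',y')$ to which (G) applies. Since $\Gamma(y,y)$ depends only on $y$, the reference diffusion can be taken of the form
\[
\ud y'=\varsigma_1(y')\,\ud B^1,\qquad \ud x'=\varsigma_2(x',y')\,\ud B^1+\varsigma_3(x',y')\,\ud B^2,
\]
with independent Brownian motions $B^1,B^2$ and uniformly invertible $\varsigma_1,\varsigma_3$. For this diffusion, $x'_t$ has a density conditionally on $B^1$, by the partial Malliavin calculus~\cite{bismut}. Absolute continuity passes to conditional laws. Hence, under $\P$, the variable $x'_t$ has a density given $\G=\F_s\vee\sigma(y'_u,\ s\le u\le t)$.

On $A_s$ the trace of $\H_t=\H_{t^-}$ is contained in that of $\G$. So, on $A_s$, the variable $x(Z_t)$ a.s.\ avoids every $\H_t\otimes\mathcal B(\R^{n-r})$-measurable set with Lebesgue-null sections. Applying this to a measurable carrier of the singular part of its conditional law shows that this part vanishes.
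\end{proof}

\end{document}
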